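\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}_s}
\newcommand{\PP}{\mathbb{P}_s}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\oS}{\overline{S}}
\newcommand{\oD}{\overline{D}}
\newcommand{\cqfd}{\hfill$\Box$}

\begin{document}

\title{\bf Model selection for density estimation with $\LL_2$-loss:\\
a short proof by least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{{\it Key words and phrases.} Density estimation, $\LL_2$-loss,
model selection, metric dimension, penalized least squares.}

\begin{abstract}
Birg\'e (2014) proved a model selection theorem for the $\LL_2$-loss which
covers every square integrable density, bounded or not, and every countable
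family of models with finite metric dimensions. We give a short proof of this
theorem. The estimator minimizes a single penalized least squares criterion,
and its risk is bounded by means of Bennett's inequality and a union bound.
No other result is used. The same proof removes a logarithmic term whose
necessity had been left open, and it does not require the reference measure to
be finite.
\end{abstract}

\section{Introduction}
Let $X_1,\ldots,X_n$ be i.i.d.\ observations with an unknown density $s$ with
respect to a $\sigma$-finite measure $\mu$. We write $\|\cdot\|$ and $d_2$ for
the norm and the distance of $\LL_2(\mu)$, and $\overline{\LL}_2$ for the set of
probability densities that belong to this space. Our only assumption on $s$ is
that $s\in\overline{\LL}_2$. The part of $s$ which lies above a level $z$ is
measured by
\[
Q_s(z)=\int_{\{s>z\}}(s-z)^2\,d\mu,
\]
a nonincreasing function of $z$. The symbols $\vee$ and $\wedge$ stand for
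maximum and minimum, $C$ for a numerical constant and $C(A,q)$ for a constant
depending on $A$ and $q$ only. Constants may change from one line to the next.

\subsection{Model based estimation}
A {\em model} is a nonempty subset of $\LL_2(\mu)$. It need not be linear and
its elements need not be bounded. Its size is measured as in Birg\'e (2006).

\begin{definition}\label{D-dim}
The model $\oS$ has {\em metric dimension bounded by} $D$ if, for each $\eta>0$,
there is a set $T\subset\LL_2(\mu)$, called an $\eta$-net, such that every point
of $\oS$ is within distance $\eta$ of some point of $T$ and
\begin{equation}\label{Eq-dim}
\bigl|\{t\in T:\|t-v\|<x\eta\}\bigr|\le\exp\left[Dx^2\right]
\quad\mbox{for all }x\ge2\mbox{ and }v\in\LL_2(\mu).
\end{equation}
\end{definition}
Throughout, we are given a finite or countable family $\{\oS_m,m\in\M\}$ of
models, with metric dimensions bounded by $\oD_m\ge1/2$, and weights $\Delta_m$
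such that
\begin{equation}\label{Eq-Sigma}
\Sigma=1+\sum_{m\in\M}e^{-\Delta_m}<+\infty.
\end{equation}

\subsection{What is presently known}
The main result of Birg\'e (2014), his Theorem~3, is the following. If $\mu$ is
a probability, $n\ge2$ and $A\ge1$, there is an estimator $\widetilde{s}_A$ such
that, for all $s\in\overline{\LL}_2$ and $1\le q<2A/\log2$,
\begin{multline}\label{Eq-Birge}
\E\left[\|s-\widetilde{s}_A\|^q\right]\le C(A,q)\,\Sigma\\
\times\inf_{z\ge2}\inf_{m\in\M}\left[d_2^q\left(s,\oS_m\right)
+\left(\frac{z\left(\oD_m\vee\Delta_m\vee\log z\right)}{n}\right)^{q/2}
+[Q_s(z)]^{q/2}\right].
\end{multline}
Whether the term $\log z$ is needed is left open in Section~3.3 of that paper.

The original proof has four stages. Tests between $\LL_2$-balls are first
derived from a randomization of the sample, a minimax theorem for Hellinger
affinities and a variational bound on least favourable pairs. The models are then
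discretized, projected onto the densities bounded by $z$, and thinned in order to
restore their metric properties. Next, the general theory of T-estimators of
Birg\'e (2006) provides one estimator for each dyadic $z$, from half of the
sample. Finally, a separate selection theorem chooses $z$ from the other half.

We know of no other proof of (\ref{Eq-Birge}) in this generality. Among later
works, the closest in method are Bellec (2017) and Baraud (2021). The former
aggregates finitely many bounded functions by penalized least squares and obtains
fast rates with leading constant one for bounded $s$; for nonuniform weights, the
procedure uses a bound on $\|s\|_\infty$. The latter builds tests for the
$\LL_2$-loss by comparing least squares contrasts and allows unbounded densities,
but works with one model. Sart (2021) estimates unbounded densities in Besov
classes by piecewise polynomials, and Shrotriya and Neykov (2022) express minimax
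rates in terms of local entropy for uniformly bounded convex classes.

\subsection{About this paper}
We replace the four stages by one minimization, most ingredients of which are
classical. The least squares criterion for densities is that of Rudemo (1982) and
Birg\'e and Massart (1997). Penalized minimization over a countable list of
candidates appears in Barron and Cover (1991), and the counting of net points in
balls of increasing radii goes back to Le~Cam (1973) and Birg\'e (1983). The
dyadic levels, the scale of the nets and the function $Q_s$ are taken from
Birg\'e (2014).

We add two devices to these. First, each candidate is truncated and {\em the
squared norm of the part removed is added to the penalty}. Candidates can then be
counted in the original nets, and the metric structure of the truncated models
never has to be studied. Second, all candidates of a given quality are compared
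with {\em the one among them that has the lowest truncation level}. Each
fluctuation then involves only the level of the candidate at hand, so that the
level and the model can be chosen together from the same sample.

The theorem is stated in Section~\ref{S-main}, the estimator is defined in
Section~\ref{S-cons} and the whole proof is in Section~\ref{S-proofs}.

\section{Main result}\label{S-main}

\subsection{General model selection in $\overline{\LL}_2$}
\begin{theorem}\label{T-main}
Let $n\ge1$ and let $\{\oS_m,m\in\M\}$ be a finite or countable family of models
in $\LL_2(\mu)$, with metric dimensions bounded by $\oD_m\ge1/2$ and weights
$\Delta_m$ satisfying (\ref{Eq-Sigma}). For each $A\ge1$, the estimator
$\widehat{s}_A$ of Section~\ref{S-cons} satisfies, for all
$s\in\overline{\LL}_2$ and $1\le q<4A$,
\begin{multline}\label{Eq-main}
\E\left[\|s-\widehat{s}_A\|^q\right]\le C(A,q)\,\Sigma\\
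\times\inf_{z\ge1}\inf_{m\in\M}\left[d_2^q\left(s,\oS_m\right)
+\left(\frac{z\left(\oD_m\vee\Delta_m\right)}{n}\right)^{q/2}
+[Q_s(z)]^{q/2}\right].
\end{multline}
In particular, if $\mu$ is a probability and $s$ is bounded,
\begin{equation}\label{Eq-bounded}
\E\left[\|s-\widehat{s}_1\|^2\right]\le C\,\Sigma\inf_{m\in\M}
\left[d_2^2\left(s,\oS_m\right)
+n^{-1}\|s\|_\infty\left(\oD_m\vee\Delta_m\right)\right].
\end{equation}
\end{theorem}

\subsection{Some remarks}
Since $2/\log2<4$, (\ref{Eq-main}) implies (\ref{Eq-Birge}) and shows that
$\log z$ can be deleted from it. Likewise, (\ref{Eq-bounded}) is the second
assertion of Birg\'e's Theorem~3 without its term $\log\|s\|_\infty$. The bound
(\ref{Eq-main}) also covers the Lebesgue measure on $\mathbb{R}^d$.

The function $\widehat{s}_A$ is nonnegative but its integral may differ from one.
When $\mu$ is a probability, $\overline{\LL}_2$ is a closed convex subset of
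$\LL_2(\mu)$ containing $s$. Projecting $\widehat{s}_A$ onto it cannot increase
the loss, and gives a genuine density with the same risk bounds.

Like the original estimator, ours is a theoretical object. It requires a search
over nets, and we have not tried to make the constants small.

\subsection{An application to a nonlinear model}
Birg\'e (2014, Proposition~3 and Section~4.5) studies the densities
\[
s_\theta=\theta^{-2}\mathbf{1}_{[0,\theta^3]}
+\left(\theta^2+\theta+1\right)^{-1}\mathbf{1}_{(\theta^3,1]},
\qquad0<\theta\le1/3,
\]
on $[0,1]$. He shows that they form a model with metric dimension bounded by 2
and obtains upper and lower bounds for the risk that differ by a logarithmic
factor. Here $Q_{s_\theta}(\theta^{-2})=0$ and $Q_{s_\theta}(1)\le\theta^{-1}$.
Applying (\ref{Eq-main}) to this single model, with $z=\theta^{-2}$ and with
$z=1$, we get
\[
\mathbb{E}_{s_\theta}\left[\|s_\theta-\widehat{s}_1\|^2\right]
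\le C\theta^{-1}\left[(n\theta)^{-1}\wedge1\right].
\]
This is the order of his two-point lower bound, so the logarithmic gap
disappears.

\section{The construction of the estimator}\label{S-cons}
Fix $A\ge1$ and let $\Z=\{1,2,4,8,\ldots\}$ be the set of {\em levels}. For
$m\in\M$ and $z\in\Z$, set
\begin{equation}\label{Eq-eta}
\eta_{m,z}^2=\frac{KzH_m}{n},\qquad\mbox{with }\;
H_m=1\vee\oD_m\vee\Delta_m\;\mbox{ and }\;K=3072\,(9+4A).
\end{equation}
Let $T_{m,z}$ be an $\eta_{m,z}$-net for $\oS_m$ given by
Definition~\ref{D-dim}. It is countable by (\ref{Eq-dim}), and we fix a
measurable version of each of its elements.

A {\em candidate} is a triple $\lambda=(m,z,t)$ with $m\in\M$, $z\in\Z$ and
$t\in T_{m,z}$. We attach to it the truncated function
$u_\lambda=(t\vee0)\wedge z\in\LL_2(\mu)$ and the criterion
\begin{equation}\label{Eq-crit}
\gamma(\lambda)=\|u_\lambda\|^2-\frac{2}{n}\sum_{i=1}^nu_\lambda(X_i)
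+\|t-u_\lambda\|^2+\eta_{m,z}^2.
\end{equation}
The estimator is $\widehat{s}_A=u_{\widehat{\lambda}}$, where
$\widehat{\lambda}$ is the first minimizer of $\gamma$ in a fixed enumeration of
the candidates. We shall see that a minimizer exists almost surely; when there is
none, we set $\widehat{s}_A=0$.

\section{Proofs}\label{S-proofs}

\subsection{Preliminaries}
Fix $s\in\overline{\LL}_2$. For a bounded measurable function $f$, let
$\nu(f)=n^{-1}\sum_{i=1}^nf(X_i)-\int fs\,d\mu$. If $|f|\le z$ and
$\int f^2s\,d\mu\le V$ with $z,V>0$, then
\begin{equation}\label{Eq-Bennett}
\PP\left[|\nu(f)|\ge x\right]\le2\left(1+\frac{zx}{V}\right)^{-nx/(2z)}
\quad\mbox{for all }x>0.
\end{equation}
Indeed, the inequality of Bennett (1962), in the form given by Boucheron, Lugosi
and Massart (2013, Theorem~2.9), bounds each tail by
$\exp\left[-nVz^{-2}h(zx/V)\right]$ with $h(a)=(1+a)\log(1+a)-a$. Moreover
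$h(a)\ge(a/2)\log(1+a)$ for $a\ge0$, because $\log(1+a)\ge2a/(2+a)$.

The deterministic counterpart of the criterion at $\lambda=(m,z,t)$ is
\[
L(\lambda)=\|s-u_\lambda\|^2+\|t-u_\lambda\|^2+\eta_{m,z}^2.
\]
Expanding the first square gives
\begin{equation}\label{Eq-gamma}
\gamma(\lambda)=L(\lambda)-2\nu(u_\lambda)-\|s\|^2.
\end{equation}

\begin{lemma}\label{L-approx}
For every candidate $\lambda=(m,z,t)$,
\[
\tfrac12\|s-t\|^2\le L(\lambda)\le2\|s-t\|^2+3Q_s(z)+\eta_{m,z}^2.
\]
\end{lemma}
\noindent{\em Proof:}
Let $g=(s-u_\lambda)^2+(t-u_\lambda)^2$, so that $g\ge(s-t)^2/2$. At a point
where both $s$ and $t$ exceed $z$, we have $u_\lambda=z$ and
$g\le2(s-t)^2+3(s-z)^2$. At any other point, $u_\lambda$ lies between $s$ and $t$
since $s\ge0$, hence $g\le(s-t)^2$. It remains to integrate.\cqfd

\subsection{A deviation inequality}
Fix a candidate $\lambda_0$, with level $z_0$, and set $\rho=L(\lambda_0)>0$. For
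$r\ge\rho$, consider the nonrandom set
$\Lambda_r=\{\lambda:L(\lambda)\le r\}$, which contains $\lambda_0$, and the
event
\[
\Omega_r=\left\{\nu(u_\lambda-u_{\lambda_0})\ge r/8\;
\mbox{ for some }\lambda\in\Lambda_r\right\}.
\]

\begin{proposition}\label{P-dev}
For all $r\ge\rho$, the set $\Lambda_r$ is finite and
$\PP[\Omega_r]\le2\Sigma(\rho/r)^{2A}$.
\end{proposition}
\noindent{\em Proof:}
Set $\varepsilon=\sqrt{\rho/r}\le1$ and $y_z=nr/(Kz)$ for $z\in\Z$.

\medskip\noindent{\em Counting the candidates.}
If $(m,z,t)\in\Lambda_r$, then $\eta_{m,z}^2\le r$, that is,
\begin{equation}\label{Eq-y}
y_z\ge H_m=1\vee\oD_m\vee\Delta_m.
\end{equation}
By (\ref{Eq-Sigma}), only finitely many pairs $(m,z)$ satisfy (\ref{Eq-y}).
Moreover $\|s-t\|<2\sqrt{r}$ by Lemma~\ref{L-approx}. Applying (\ref{Eq-dim})
with $x=2\sqrt{r}/\eta_{m,z}\ge2$, we see that each such pair contributes at most
\begin{equation}\label{Eq-count}
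\exp\left[4\oD_mr/\eta_{m,z}^2\right]\le e^{4y_z}
\end{equation}
elements to $\Lambda_r$. In particular, $\Lambda_r$ is finite.

\medskip\noindent{\em Bounding one fluctuation.}
Let $\lambda_*$ be an element of $\Lambda_r$ with the lowest level. Take
$\lambda=(m,z,t)\in\Lambda_r$ and write $f=u_\lambda-u_{\lambda_*}$ and
$y=y_z\ge1$. Both $u_\lambda$ and $u_{\lambda_*}$ take their values in $[0,z]$
and are within distance $\sqrt{r}$ of $s$, so that $|f|\le z$ and
$\|f\|\le2\sqrt{r}$. For any candidate $\lambda'$ with level $z'$, we have
$s\le z'+|s-u_{\lambda'}|$, and the Cauchy--Schwarz inequality gives
\[
\int f^2s\,d\mu\le z'\|f\|^2+z\|f\|\,\|s-u_{\lambda'}\|
\le4z'r+2z\sqrt{rL(\lambda')}.
\]
For $\lambda'=\lambda$, the right-hand side is at most $6zr$. For
$\lambda'=\lambda_0$, since $z_0\le n\rho/K=zy\varepsilon^2$, it is at most
$zr(4y\varepsilon^2+2\varepsilon)\le6zry\varepsilon$. We may therefore use
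(\ref{Eq-Bennett}) with
\[
x=r/16\qquad\mbox{and}\qquad V=6zr/b,\quad\mbox{where }
b=1\vee(y\varepsilon)^{-1}.
\]
Since $K/32=96(9+4A)$ and $(1+b/96)^{96}\ge1+b$, we obtain
\[
\PP\left[|\nu(f)|\ge r/16\right]\le2(1+b/96)^{-Ky/32}\le2(1+b)^{-(9+4A)y}.
\]
Now $(1+b)^9\ge2^9>e^6$ and, because $y\ge1$,
$(1+b)^y\ge1+by>1/\varepsilon$. Hence
\begin{equation}\label{Eq-one}
\PP\left[|\nu(u_\lambda-u_{\lambda_*})|\ge r/16\right]
\le2e^{-6y_z}\varepsilon^{4A}.
\end{equation}

\medskip\noindent{\em Summing.}
Since $\lambda_0\in\Lambda_r$, the event $\Omega_r$ implies that
$|\nu(u_\lambda-u_{\lambda_*})|\ge r/16$ for some $\lambda\in\Lambda_r$. It
follows from (\ref{Eq-y}), (\ref{Eq-count}) and (\ref{Eq-one}) that
\[
\PP[\Omega_r]\le2\varepsilon^{4A}\sum_{(m,z):\,y_z\ge H_m}e^{-2y_z}
\le2\varepsilon^{4A}\sum_{m\in\M}e^{-\Delta_m}\sum_{z:\,y_z\ge1}e^{-y_z}.
\]
Consecutive values of $y_z$ differ by a factor of 2, so the last sum is at most
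$\sum_{j\ge0}\exp\left[-2^j\right]<1$.\cqfd

\subsection{Proof of Theorem~\ref{T-main}}
With $\lambda_0$ and $\rho$ as above, let
\[
R=\sup\{L(\lambda):\gamma(\lambda)\le\gamma(\lambda_0)\}.
\]
Suppose that $\gamma(\lambda)\le\gamma(\lambda_0)$ and $L(\lambda)>2\rho$. Then
$r/2<L(\lambda)\le r$ for some $r=2^k\rho$ with an integer $k\ge2$ and, by
(\ref{Eq-gamma}),
\[
2\nu(u_\lambda-u_{\lambda_0})\ge L(\lambda)-\rho>r/4,
\]
so that $\Omega_r$ occurs. Therefore
\[
R^{q/2}\le(2\rho)^{q/2}
+\sum_{k\ge2}\left(2^k\rho\right)^{q/2}\mathbf{1}_{\Omega_{2^k\rho}},
\]
and Proposition~\ref{P-dev} yields, for $q<4A$,
\[
\E\left[R^{q/2}\right]\le\rho^{q/2}
\biggl[2^{q/2}+2\Sigma\sum_{k\ge2}2^{-k(2A-q/2)}\biggr]
\le C(A,q)\,\Sigma\,\rho^{q/2}.
\]
In particular, $R$ is almost surely finite. The candidates with
$\gamma(\lambda)\le\gamma(\lambda_0)$ then belong to the finite set $\Lambda_R$.
Consequently $\widehat{\lambda}$ exists and
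$\|s-\widehat{s}_A\|^2\le L(\widehat{\lambda})\le R$. We have proved that
\begin{equation}\label{Eq-oracle}
\E\left[\|s-\widehat{s}_A\|^q\right]\le C(A,q)\,\Sigma\,[L(\lambda_0)]^{q/2}
\quad\mbox{for every candidate }\lambda_0.
\end{equation}

Given $m\in\M$ and a real number $z\ge1$, choose $z_0\in\Z$ with $z\le z_0<2z$,
and then $t_0\in T_{m,z_0}$ with
$\|s-t_0\|\le d_2\left(s,\oS_m\right)+2\eta_{m,z_0}$. Since
$H_m\le2\left(\oD_m\vee\Delta_m\right)$, Lemma~\ref{L-approx} shows that
$\lambda_0=(m,z_0,t_0)$ satisfies
\begin{align*}
L(\lambda_0)&\le4d_2^2\left(s,\oS_m\right)+17\eta_{m,z_0}^2+3Q_s(z_0)\\
&\le4d_2^2\left(s,\oS_m\right)
+68K\,\frac{z\left(\oD_m\vee\Delta_m\right)}{n}+3Q_s(z).
\end{align*}
Together with (\ref{Eq-oracle}), this proves (\ref{Eq-main}). Finally, if $\mu$
is a probability and $s$ is bounded, then $\|s\|_\infty\ge1$, and
(\ref{Eq-bounded}) is the case $A=1$, $q=2$, $z=\|s\|_\infty$, for which
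$Q_s(z)=0$.\cqfd

\vspace{7mm}
\noindent{\large\bf References}
\setlength{\parskip}{1mm}
{\small

BARAUD, Y. (2021). Tests and estimation strategies associated to some loss
functions. {\it Probab. Theory Relat. Fields} {\bf 180}, 799--846.
arXiv:2003.12544.

BARRON, A.R. and COVER, T.M. (1991). Minimum complexity density estimation.
{\it IEEE Trans. Inform. Theory} {\bf 37}, 1034--1054.

BELLEC, P.C. (2017). Optimal exponential bounds for aggregation of density
estimators. {\it Bernoulli} {\bf 23}, 219--248.

BENNETT, G. (1962). Probability inequalities for the sum of independent random
variables. {\it J. Amer. Statist. Assoc.} {\bf 57}, 33--45.

BIRG\'E, L. (1983). Approximation dans les espaces m\'etriques et th\'eorie de
l'estimation. {\it Z. Wahrscheinlichkeitstheorie Verw. Geb.} {\bf 65}, 181--237.

BIRG\'E, L. (2006). Model selection via testing: an alternative to (penalized)
maximum likelihood estimators. {\it Ann. Inst. Henri Poincar\'e Probab. Statist.}
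{\bf 42}, 273--325.

BIRG\'E, L. (2014). Model selection for density estimation with $\LL_2$-loss.
{\it Probab. Theory Relat. Fields} {\bf 158}, 533--574. arXiv:0808.1416. (Our
references follow the numbering of the version of January 2013.)

BIRG\'E, L. and MASSART, P. (1997). From model selection to adaptive estimation.
In {\it Festschrift for Lucien Le Cam} (D.~Pollard, E.~Torgersen and G.~Yang,
eds.), 55--87. Springer-Verlag, New York.

BOUCHERON, S., LUGOSI, G. and MASSART, P. (2013). {\it Concentration
Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press,
Oxford.

Le CAM, L.M. (1973). Convergence of estimates under dimensionality restrictions.
{\it Ann. Statist.} {\bf 1}, 38--53.

RUDEMO, M. (1982). Empirical choice of histograms and kernel density estimators.
{\it Scand. J. Statist.} {\bf 9}, 65--78.

SART, M. (2021). Minimax bounds for Besov classes in density estimation.
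{\it Electron. J. Statist.} {\bf 15}, 3184--3216.

SHROTRIYA, S. and NEYKOV, M. (2022). Revisiting Le Cam's equation: exact minimax
rates over convex density classes. arXiv:2210.11436.

}
\end{document}
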